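\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Capa}{Cap}
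\DeclareMathOperator{\Law}{Law}

\begin{document}
\title{Superposition principles for stochastic nonlinear Fokker-Planck-Kolmogorov equations without global integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every solution to the linearization of a stochastic nonlinear Fokker-Planck-Kolmogorov equation is a superposition of solutions to the nonlinear equation. The noise may be infinite-dimensional, the coefficients may be unbounded, and only the integrability needed to formulate the equation is assumed. We give necessary and sufficient conditions for one superposition, and for all of them, to be concentrated on paths of probability measures. Moreover, we show that under stochastic parabolicity each solution with pathwise locally integrable coefficients is the flow of conditional laws of a diffusion on the one-point compactification of $\R^d$. As a consequence, the superposition principle for conditional McKean-Vlasov equations, known under $L^p$-conditions with $p>1$, holds for $p=1$ and under much weaker one-sided conditions.
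\end{abstract}

\section{Introduction}
This paper deals with nonlinear Fokker-Planck-Kolmogorov equations (FPK-equations) with transport noise,
\begin{equation}\label{SNL}\tag{SNLFPK}
d\mu_t=\cL^*_{t,\mu_t}\mu_t\,dt-\divv\big(\sigma(t,\mu_t)\mu_t\,dW_t\big),\quad t\in[0,T],
\end{equation}
for processes in the space $\SP$ of subprobability measures on $\R^d$. Here
$$\cL_{t,\mu}\varphi(x)=a(t,\mu,x):\nabla^2\varphi(x)+b(t,\mu,x)\cdot\nabla\varphi(x),$$
and all coefficients are merely measurable. The case $\sigma=0$ is the deterministic nonlinear FPK-equation. Two further equations belong to \eqref{SNL}. The laws $\Gamma_t$ of $\mu_t$ solve a linear second-order equation
\begin{equation}\label{SPF}\tag{$\SP$-FPK}
\partial_t\Gamma_t=\mathbf{L}_t^*\Gamma_t
\end{equation}
on $\SP$, and \eqref{SNL} itself is solved by the conditional laws in the McKean-Vlasov equation with common noise
\begin{equation}\label{DD}\tag{DDSDE}
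dX_t=b(t,\mu_t,X_t)dt+\sigma(t,\mu_t,X_t)dW_t+(2a-\sigma\sigma^*)^{1/2}(t,\mu_t,X_t)dB_t,\quad \mu_t=\Law(X_t|\cG_t),
\end{equation}
where $W$ is adapted to $(\cG_t)$ and $B$ is independent of $\cG_T$. Superposition principles reverse these two passages.

Rehmeier \cite[Thm.~3.7, Thm.~4.8]{R} lifted solutions of \eqref{SPF} to solutions of \eqref{SNL}, provided $W$ is finite-dimensional, $\sigma$ is bounded and
\begin{equation}\label{global}
\int_0^T\!\!\int_{\SP}\int_{\R^d}\big(|a|+|b|\big)(t,\mu,x)\,d\mu(x)\,d\Gamma_t(\mu)\,dt<\infty .
\end{equation}
Our first main result, Theorem \ref{main1}, removes all three assumptions. We only require that $\mathbf{L}F$ is defined and integrable for the test functions $F$ of the equation. In this generality the lifted process can leave the set $\cP$ of probability measures, even if $\Gamma_t(\cP)=1$ for all $t$. The theorem says exactly when this happens. All liftings stay in $\cP$ if and only if certain capacities vanish. Some lifting stays in $\cP$ if and only if $\Gamma_T(\cP)=1$ and $\Gamma$ is an increasing limit of subsolutions with compact supports in $\cP$. This settles the issue described in \cite[Rem.~3.9]{R}.

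Our second main result, Theorem \ref{main2}, lifts \eqref{SNL} to the level of particles. It assumes the parabolicity condition $2a\ge\sigma\sigma^*$, which is necessary, and integrability which is local in $x$ and pathwise in $\omega$. The particle moves in $\R^d\cup\{\infty\}$. It stays in $\R^d$ if it starts there and if, for instance,
\begin{equation}\label{onesided}
\int_0^T\!\!\int_{\R^d}\frac{(\operatorname{tr}a+b\cdot x)^+}{1+|x|^2}\,d\mu_t\,dt<\infty\quad\text{a.s.}
\end{equation}

We now compare with earlier work. For linear deterministic equations on $\R^d$, the superposition principle is due to Ambrosio \cite{A}, Figalli \cite{F} and Trevisan \cite{T16}. Bogachev, R\"ockner and Shaposhnikov \cite{BRS} proved it when $(|a|+|b\cdot x|)/(1+|x|^2)$ is integrable, and pointed out that it fails without any global assumption. Further sufficient conditions, domains and potential terms are treated in \cite{KS,BKRRS}. Corollary \ref{linear} below gives a necessary and sufficient condition in this classical case. Versions on $\R^\infty$ are in \cite{AT,T14} and, under $L^1$-integrability, in \cite{Q}.

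The linearization of deterministic nonlinear equations goes back to \cite{RRW}. The work closest to Theorem \ref{main2} is by Lacker, Shkolnikov and Zhang \cite[Thm.~1.3, Thm.~1.5]{LSZ}. They obtained both liftings for $d$-dimensional noise under global $L^p$-conditions with $p>1$, in expectation. For $\sigma=0$, Pinzi \cite{P} obtained both liftings when $|b|/(1+|x|)+|a|/(1+|x|^2)$ is integrable. Corollary \ref{nested} lifts \eqref{SPF} to \eqref{DD} under a condition weaker than each of these. Related results for Zakai equations are in \cite{Q,FM}.

All our results come from a superposition principle with random coefficients on closed subsets of the Hilbert cube (Theorem \ref{cube}). Its proof follows the scheme of regularization, tightness and limit of \cite{F,T16}. The use of stable convergence for random coefficients is taken from \cite{LSZ}, and the embedding by countably many test functions from \cite{AT,T14,LSZ,R}. The point here is to embed the \emph{particle} into a compact space as well and to regularize on a torus. The regularized densities are then bounded from below, and a single approximation step suffices. The criteria for staying in $\cP$ rest on a duality argument and on a superposition principle with stopping (Lemma \ref{stop}). Representations by stopped or time-changed processes are known for continuous coefficients from the linear programming approach to control \cite{KuS,CS}.

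The paper is organized as follows. Section 2 collects notation and standard tools. Section 3 treats linear equations on compact spaces. Section 4 contains the two main results, their consequences and examples.

\section{Notation and Preliminaries}
\subsection*{Notation}
We write $\mu(g)=\int g\,d\mu$. For a Polish space $E$, $\cP(E)$ is the space of probability measures with the weak topology, and $C_TE=C([0,T],E)$ carries the projections $e_t$ and the filtration $\mathcal C_t=\sigma(e_s,s\le t)$.

The noise space $U$ is $\ell^2$ or $\R^{d_1}$, $d_1\ge0$. Inner products are denoted by a dot, and Euclidean and Hilbert-Schmidt norms by $|\cdot|$. A \emph{Wiener process on $U$} is a family $W=(W^k)$ of independent real Wiener processes for the given filtration, indexed by the standard basis $(\epsilon_k)$ of $U$. We set $\int H\cdot dW=\sum_k\int H^kdW^k$. Filtrations on probability spaces are always augmented to be complete and right-continuous. An \emph{extension} of $(\Omega,(\cG_t),\PP)$ is a filtered space $(\Omega\times\Omega',(\cF_t),\bar\PP)$ such that $\bar\PP$ has first marginal $\PP$, $\cG_t\subseteq\cF_t$, and every $(\cG_t)$-martingale is an $(\cF_t)$-martingale.

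\subsection*{Spaces of measures}
With the vague topology, $\SP$ is compact and metrizable, and $\mu\mapsto\mu(\R^d)$ is lower semicontinuous. Hence $\cP=\cP(\R^d)$ is a $G_\delta$-subset of $\SP$. The topology induced on $\cP$ is the weak one. We put $\hat\R^d=\R^d\cup\{\infty\}$ and extend coefficients and compactly supported functions by $0$ at $\infty$.

Let $C^2_R$ be the separable Banach space of $C^2$-functions vanishing outside $\{|x|\le R\}$. We fix $\varphi_i\in C^2_c(\R^d)$, $i\ge1$, with $|\varphi_i|\le1$, such that for each $R\in\N$ those $\varphi_i$ which lie in $C_R^2$ span a dense subspace of it. The maps
\begin{equation}\label{embed}
\SP\ni\mu\mapsto(\mu(\varphi_i))_{i\ge1},\qquad \hat\R^d\ni x\mapsto(\varphi_i(x))_{i\ge1}
\end{equation}
are continuous and injective. They therefore identify $\SP$ and $\hat\R^d$ with closed subsets of $[-1,1]^\N$.

\subsection*{Three standard tools}
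The first tool is compactness for stable convergence, see \cite{JM} and \cite[Ch.~2]{HL}. Let $Q^n$ be probability kernels from a probability space to a Polish space such that the measures $\E[Q^n]$ are tight. Then there is a kernel $Q$ such that, along a subsequence,
\begin{equation}\label{stable}
\E\int\Psi(\omega,x)\,Q^n_\omega(dx)\longrightarrow\E\int\Psi(\omega,x)\,Q_\omega(dx)
\end{equation}
for all bounded measurable $\Psi$ which are continuous in $x$.

The second is Lenglart's inequality. Let $\xi\ge0$ be continuous and adapted with $\xi_t\le\xi_0+I_t+M_t$, where $I$ is continuous, adapted and increasing, $M$ is a continuous local martingale, and $I_0=M_0=0$. Stopping when $\xi\ge\varepsilon$ or $\xi_0+I\ge\delta$ gives
\begin{equation}\label{lenglart}
\PP\big(\sup\nolimits_{t\le T}\xi_t\ge\varepsilon\big)\le\delta/\varepsilon+\PP(\xi_0+I_T\ge\delta),\quad\varepsilon,\delta>0 .
\end{equation}

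The third is the representation of martingales as stochastic integrals. We recall the construction, because we need it in two filtrations at once.

\begin{lem}\label{repr}
Let $M_i$, $i\ge1$, be continuous local martingales starting from $0$ with $d\langle M_i,M_j\rangle=S_i\cdot S_j\,dt$ for progressive $U$-valued processes $S_i$. Let $\tilde W$ be a Wiener process on $U$ with $\langle M_i,\tilde W^k\rangle=0$ for all $i,k$. Then there is a Wiener process $W$ on $U$ with $M_i=\int S_i\cdot dW$ for all $i$. It is adapted to every smaller filtration for which all $M_i$, $S_i$ and $\tilde W$ are progressive.
\end{lem}
\begin{proof}
The Gram-Schmidt procedure yields progressive, pairwise orthogonal $v_j=\sum_{i\le j}c_{ji}S_i$ of norm $0$ or $1$, with the same span as the $S_i$. Let $\Pi$ be the projection onto the orthogonal complement of this span. Define the vector stochastic integrals $N_j=\int\sum_{i\le j}c_{ji}\,dM_i$ and set
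$$W^k=\sum_j\int v_j^k\,dN_j+\int\Pi\epsilon_k\cdot d\tilde W .$$
Then $\langle W^k,W^l\rangle_t=\delta_{kl}t$ and $d\langle M_i,W^k\rangle=S_i^kdt$. Hence $W$ is a Wiener process, and $M_i-\int S_i\cdot dW$ has zero quadratic variation. The last assertion follows from the formula for $W$.
\end{proof}

\section{Superposition Principle for linear equations on compact spaces}
Let $E\subseteq[-1,1]^\N$ be closed, and let $\cD$ be the set of smooth functions of finitely many coordinates of $z\in\R^\N$. Fix $(\Omega,(\cG_t)_{t\le T},\PP)$ with a Wiener process $W$ on $U$. Consider coefficients $\beta_i$, $\alpha_{ij}=\alpha_{ji}$ with values in $\R$ and $\gamma_i$ with values in $U$, defined on $[0,T]\times\Omega\times E$. We assume that they are measurable for the product of the progressive and the Borel $\sigma$-algebra, and that
\begin{equation}\label{parab}
(\alpha_{ij}-\gamma_i\cdot\gamma_j)_{i,j\le n}\ \text{ is positive semidefinite for each }n .
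\end{equation}
For $f\in\cD$ we set
$$A_tf=\sum_i\beta_i\partial_if+\frac12\sum_{i,j}\alpha_{ij}\partial^2_{ij}f,\qquad G_tf=\sum_i\gamma_i\partial_if .$$

\begin{dfn}\label{defE}
An adapted, weakly continuous $\cP(E)$-valued process $\nu$ is a \emph{solution to} \eqref{ES}, if $\int_0^T\nu_t(|\beta_i|+\alpha_{ii})dt<\infty$ a.s.\ for each $i$, and for each $f\in\cD$
\begin{equation}\label{ES}\tag{$E$-SFPK}
\nu_t(f)=\nu_0(f)+\int_0^t\nu_s(A_sf)\,ds+\int_0^t\nu_s(G_sf)\cdot dW_s,\quad t\le T .
\end{equation}
\end{dfn}
All terms are defined, since $|\alpha_{ij}|\le\alpha_{ii}+\alpha_{jj}$ and $|\gamma_i|^2\le\alpha_{ii}$. For a bounded c\`adl\`ag $(\cG_t)$-martingale $Y$, we denote by $y$ the integrand in its Kunita-Watanabe decomposition with respect to $W$. Thus $d\langle Y,W^k\rangle=y^kdt$ and $\E\int_0^T|y_t|^2dt<\infty$.

\subsection{Main Result: Random coefficients}
\begin{theorem}\label{cube}
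Let $\nu$ solve \eqref{ES}. Then there is a probability kernel $Q$ from $(\Omega,\cG_T)$ to $C_TE$ with the following properties.
\begin{enumerate}
\item[(i)] Almost surely, $Q_\omega\circ e_t^{-1}=\nu_t(\omega)$ for all $t$.
\item[(ii)] $\omega\mapsto Q_\omega(C)$ is $\cG_t$-measurable for $C\in\mathcal C_t$. Hence $\Omega\times C_TE$, with $\bar\PP=\PP(d\omega)Q_\omega(dx)$ and the filtration $(\cF_t)$ generated by $\cG_t\otimes\mathcal C_t$, is an extension.
\item[(iii)] Put $Z_t=e_t$. For each $f\in\cD$, the process $M^f_t=f(Z_t)-f(Z_0)-\int_0^tA_sf(Z_s)ds$ is a local martingale on this extension, and for each bounded $(\cG_t)$-martingale $Y$
$$\langle M^f,Y\rangle_t=\int_0^tG_sf(Z_s)\cdot y_s\,ds .$$
\end{enumerate}
\end{theorem}
Write $M_i$ for $M^f$ with $f(z)=z_i$. Comparing (iii) for $f(z)=z_iz_j$ with It\^o's product rule gives, as usual,
\begin{equation}\label{bracket}
d\langle M_i,M_j\rangle_t=\alpha_{ij}(t,Z_t)\,dt .
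\end{equation}

\begin{proof}[Proof of Theorem \ref{cube}]
By the Borel-Cantelli lemma, there are constants $c_i>0$ such that
$$w_t:=1+\sum_ic_i\,\nu_t(|\beta_i|+\alpha_{ii})$$
satisfies $\int_0^Tw_tdt<\infty$ a.s. After replacing the coefficients by $0$ on the progressive null set $\{w=\infty\}$, we may assume that $w$ is finite everywhere. Put $\tau_R=T\wedge\inf\{t:\int_0^tw_sds\ge R\}$. Almost surely, $\tau_R=T$ for large $R$. The functions $w$, $\beta_i$, $\alpha_{ij}$ and $|\gamma_i|^2$ are integrable for the finite measure
$$\fm_R=\one_{t\le\tau_R}\,\nu_t(dz)\,dt\,\PP(d\omega).$$

\medskip\noindent\textbf{Step 1: From \eqref{ES} to a smooth equation on a torus.}
Let $\TT=\R/2\pi\mathbb Z$ and regard $E$ as a subset of $\TT^\N$. Each $f\in\cD$ agrees, together with its derivatives, on $[-1,1]^\N$ with a periodic element of $\cD$. So it suffices to consider periodic $f$. Let $\pi_n:\TT^\N\to\TT^n$ be the projection, and embed $\TT^n$ into $\TT^\N$ by appending zeros. Let $k_n>0$ be the heat kernel of $\TT^n$ at time $1/n$. For $x\in\TT^n$ put
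$$u^n_t(x)=\int k_n(x-\pi_nz)\,\nu_t(dz),\qquad \Pi_ng(t,x)=\frac1{u^n_t(x)}\int g(t,z)k_n(x-\pi_nz)\,\nu_t(dz),$$
and $\fm^n_R=\one_{t\le\tau_R}u^n_t(x)\,dx\,dt\,\PP(d\omega)$. By Jensen's inequality, for $g\in L^1(\fm_R)$ and $L\ge0$,
\begin{equation}\label{jensen}
\int(|\Pi_ng|-L)^+d\fm^n_R\le\int(|g|-L)^+d\fm_R .
\end{equation}
Call $g$ \emph{elementary} if it is a finite sum of products $\xi(t,\omega)\phi(z)$, with $\xi$ bounded and progressive and $\phi\in\cD$ periodic. Elementary functions are dense in $L^1(\fm_R)$. Since $\sup_z\int|\phi(x)-\phi(z)|k_n(x-\pi_nz)dx\to0$, we have
\begin{equation}\label{elem}
\|\Pi_ng-g\|_{L^1(\fm^n_R)}\to0\quad\text{for elementary }g .
\end{equation}

Set $\varepsilon_n=n^{-1}(1+\|\nabla\log k_n\|_\infty)^{-1}$ and, for $i,j\le n$,
\begin{equation}\label{coeff}
\beta^n_i=\Pi_n\beta_i+\tfrac12\varepsilon_nw\,\partial_i\log u^n,\qquad\alpha^n_{ij}=\Pi_n\alpha_{ij}+\varepsilon_nw\,\delta_{ij},\qquad\gamma^n_i=\Pi_n\gamma_i .
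\end{equation}
The two terms containing $\varepsilon_n$ are bounded by $w/n$. Jensen's inequality and \eqref{parab} give
\begin{equation}\label{ellip}
\alpha^n-\gamma^n(\gamma^n)^*\ge\varepsilon_nw\,I .
\end{equation}
We have $u^n\ge\min k_n>0$, and the derivatives of $u^n$ are bounded by those of $k_n$. Moreover $\sum_k\nu_t(|\gamma^k_i|)^2\le\nu_t(\alpha_{ii})$. Hence for each $N$ there is a deterministic constant $C_{n,N}$ with
\begin{equation}\label{smooth}
\|\beta^n_t\|_{C^N}+\|\alpha^n_t\|_{C^N}+\sum_k\|\gamma^{n,k}_t\|^2_{C^N}\le C_{n,N}\,w_t ,
\end{equation}
where $\gamma^{n,k}=(\gamma^{n,k}_i)_{i\le n}$.

Let $A^n$ and $G^n=(G^{n,k})_k$ be the operators with the coefficients \eqref{coeff}. For $f\in C^\infty(\TT^n)$, test \eqref{ES} with $z\mapsto\int f(x)k_n(x-\pi_nz)dx$, and note that $\int(\Delta f+\nabla\log u^n\cdot\nabla f)u^ndx=0$. It follows that $v_t=u^n_tdx$ solves
\begin{equation}\label{torus}
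dv_t(f)=v_t(A^n_tf)\,dt+v_t(G^n_tf)\cdot dW_t,\qquad f\in C^\infty(\TT^n).
\end{equation}

\medskip\noindent\textbf{Step 2: Uniqueness for \eqref{torus}.}
We use the classical energy method for stochastic parabolic equations, cf.\ \cite{RL}. Let $v$ be the difference of two adapted, weakly continuous $\cP(\TT^n)$-valued solutions with the same initial value. Put $\Lambda=(1-\Delta)^l$ with an integer $l>1+n/4$. The Fourier coefficients of $v_t$ are bounded, so $q_t=\Lambda^{-1}v_t$ is uniformly bounded in $H^2(\TT^n)$. By \eqref{smooth} and \eqref{torus}, $q$ is an It\^o process in $L^2(\TT^n)$, and the drift of $\|q_t\|^2_{L^2}$ is
$$\Theta=2\big(q,\Lambda^{-1}(A^n)^*\Lambda q\big)_{L^2}+\sum_k\big\|\Lambda^{-1}(G^{n,k})^*\Lambda q\big\|^2_{L^2}.$$
Let $P$ be a differential operator of order $r\in\{1,2\}$ with smooth coefficients. Then $\Lambda^{-1}P\Lambda=P+\Lambda^{-1}[P,\Lambda]$, and the commutator is a differential operator of order at most $2l+r-1$. Thus $\Lambda^{-1}[P,\Lambda]$ maps $H^{r-1}$ to $L^2$, with norm controlled by a $C^N$-norm of the coefficients of $P$. With \eqref{smooth} we obtain
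$$\Lambda^{-1}(A^n)^*\Lambda q=\tfrac12\divv(\alpha^n\nabla q)+r_0,\qquad\Lambda^{-1}(G^{n,k})^*\Lambda q=-\gamma^{n,k}\cdot\nabla q+r_k,$$
where $\|r_0\|_{L^2}\le Cw\|q\|_{H^1}$ and $\sum_{k\ge1}\|r_k\|^2_{L^2}\le Cw\|q\|^2_{L^2}$. By \eqref{ellip} and Young's inequality,
$$\Theta\le-\varepsilon_nw\|\nabla q\|^2_{L^2}+Cw\|q\|_{L^2}\|q\|_{H^1}\le C'w\|q\|^2_{L^2}$$
with deterministic constants depending on $n$. So $\exp(-C'\int_0^tw_sds)\|q_t\|^2_{L^2}$ is a nonnegative local supermartingale starting from $0$. Therefore $v=0$.

\medskip\noindent\textbf{Step 3: From \eqref{torus} to a stochastic differential equation.}
Let $(\Omega',\PP')$ carry an $n$-dimensional Wiener process $B$ and an independent uniform random variable, the latter measurable at time $0$. On the product with $\Omega$, use this variable and $u^n_0$ to define an initial value $Z^n_0$ with conditional law $u^n_0(\omega)dx$ given $\omega$. Consider, with coefficients extended periodically to $\R^n$,
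$$dZ^n_t=\beta^n(t,Z^n_t)\,dt+\gamma^n(t,Z^n_t)\,dW_t+\big(\alpha^n-\gamma^n(\gamma^n)^*\big)^{1/2}(t,Z^n_t)\,dB_t .$$
By \eqref{ellip} and \eqref{smooth}, the drift has supremum norm and Lipschitz constant at most $Cw_t$. For the two diffusion coefficients the corresponding bound is $C\sqrt{w_t}$. The time change with clock $\int_0^tw_sds$ makes these bounds constant, so there is a unique strong solution.

Let $Q^n_\omega$ be the law of $Z^n(\omega,\cdot)$ modulo $2\pi$ under $\PP'$. By adaptedness and Fubini's theorem, $Q^n$ has the measurability property in (ii). Now apply It\^o's formula to $f(Z^n)$, stop at $\tau_R$ and take the expectation $\E'$ with respect to $\PP'$. For square-integrable predictable $H$ we have
$$\E'\int H\cdot dW=\int\E'[H]\cdot dW,\qquad\E'\int H\cdot dB=0 ,$$
which is clear for simple $H$ and extends by It\^o's isometry. Thus $Q^n\circ e_t^{-1}$ solves \eqref{torus}. By Step 2, almost surely
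\begin{equation}\label{marg}
Q^n_\omega\circ e_t^{-1}=u^n_t(\omega)\,dx\quad\text{for all }t .
\end{equation}

\medskip\noindent\textbf{Step 4: Tightness.}
Fix $i$ and $R$, and put $g=|\beta_i|+\alpha_{ii}+2w\in L^1(\fm_R)$. For $n\ge i$ we have $|\beta^n_i|+\alpha^n_{ii}\le\Pi_ng$. By \eqref{marg} and \eqref{jensen},
$$\E\int_0^{\tau_R}\big(\one_{\{\Pi_ng>2L\}}\Pi_ng\big)(t,Z^n_t)\,dt\le2\int(g-L)^+d\fm_R=:\kappa_L ,$$
and $\kappa_L\to0$ as $L\to\infty$. Split the integrals which define the $i$-th coordinate of $Z^n_{\cdot\wedge\tau_R}-Z^n_0$ according to whether $\Pi_ng(t,Z^n_t)\le2L$ or not. The first part has drift and diffusion rate at most $2L$. By Kolmogorov's criterion, its modulus of continuity is controlled in probability, uniformly in $n$. By Doob's inequality, the expected supremum norm of the second part is at most $\kappa_L+2\sqrt{\kappa_L}$. Since also $\PP(\tau_R<T)\to0$, each coordinate of $Z^n$ is tight in $C_T\TT$. Hence the measures $\E[Q^n]$ are tight on $C_T\TT^\N$.

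\medskip\noindent\textbf{Step 5: Passage to the limit.}
Choose $Q$ and a subsequence as in \eqref{stable}. For periodic $\phi\in\cD$ we have $\int\phi\,u^n_tdx\to\nu_t(\phi)$ uniformly in $\omega$. Together with \eqref{marg} and continuity in $t$, this gives (i). As $E$ is closed, $Q_\omega$ is concentrated on $C_TE$.

If $\Phi$ is bounded, continuous and $\mathcal C_t$-measurable, then $Q^n(\Phi)\to Q(\Phi)$ weakly in $L^2(\PP)$. So $Q(\Phi)$ is $\cG_t$-measurable, and a monotone class argument gives the measurability in (ii). This in turn implies $\bar\E[\xi\,|\,\cG_t\otimes\mathcal C_t]=\E[\xi\,|\,\cG_t]$ for $\xi\in L^1(\cG_T)$, so we do have an extension.

Fix $s<t$, write $\tau=\tau_R$, and let $\bar\E^n$ denote expectation for $\PP(d\omega)Q^n_\omega(dx)$. For $\Psi$ as in \eqref{stable}, periodic $\psi\in\cD$ and $g\in L^1(\fm_R)$, we claim
\begin{equation}\label{conv}
\bar\E^n\Big[\Psi\int_{s\wedge\tau}^{t\wedge\tau}(\psi\,\Pi_ng)(r,Z_r)\,dr\Big]\longrightarrow\bar\E\Big[\Psi\int_{s\wedge\tau}^{t\wedge\tau}(\psi g)(r,Z_r)\,dr\Big].
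\end{equation}
For elementary $g$ this follows from \eqref{elem}, \eqref{marg} and \eqref{stable}. Both sides are linear in $g$. By \eqref{marg}, \eqref{jensen} and (i), both are bounded by $\|\Psi\|_\infty\|\psi\|_\infty\|g\|_{L^1(\fm_R)}$. So \eqref{conv} follows by density.

Now take $\Psi=\xi(\omega)\Phi(x)$, with $\xi$ bounded and $\cG_s$-measurable, and $\Phi$ bounded, continuous and $\mathcal C_s$-measurable. Let $Y$ be a bounded $(\cG_t)$-martingale, and define $M^{n,f}$ like $M^f$, with $A^n$ in place of $A$. On the space of Step 3, $M^{n,f}_{\cdot\wedge\tau}$ is a square-integrable martingale and $\langle Y,B\rangle=0$. Hence, for large $n$,
$$\bar\E^n\big[\Psi\,Y_t\,(M^{n,f}_{t\wedge\tau}-M^{n,f}_{s\wedge\tau})\big]=\bar\E^n\Big[\Psi\int_{s\wedge\tau}^{t\wedge\tau}\sum_i\big(\partial_if\;\Pi_n(\gamma_i\cdot y)\big)(r,Z_r)\,dr\Big].$$
Here $\gamma_i\cdot y\in L^1(\fm_R)$ by the Cauchy-Schwarz inequality. The terms with $\varepsilon_n$ in \eqref{coeff} contribute $O(R/n)$ to the left side. For all other terms we use \eqref{stable} and \eqref{conv}, on the left side with $\Psi Y_t$ in place of $\Psi$. We obtain
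$$\bar\E\big[\Psi\,Y_t\,(M^f_{t\wedge\tau}-M^f_{s\wedge\tau})\big]=\bar\E\Big[\Psi\int_{s\wedge\tau}^{t\wedge\tau}G_rf(Z_r)\cdot y_r\,dr\Big].$$
For $Y=1$ this says that $M^f_{\cdot\wedge\tau}$ is a martingale. A general $Y$ is an $(\cF_t)$-martingale by (ii), and the identity says that $YM^f_{\cdot\wedge\tau}-\int_0^{\cdot\wedge\tau}G_rf(Z_r)\cdot y_rdr$ is a martingale. Letting $R\to\infty$ proves (iii).
\end{proof}

\subsection{Liftings which hit or avoid a given set}\label{sec:hit}
In this subsection $\Omega$ is a single point and $U=\{0\}$. A solution to \eqref{ES} is then a deterministic curve $(m_t)_{t\le T}$, and we write $m=m_t(dz)dt$. Let $\cR(m)$ be the set of \emph{liftings}, that is, of laws on $C_TE$ with marginals $m_t$ under which all $M^f$, $f\in\cD$, are martingales. By Theorem \ref{cube}, $\cR(m)\ne\emptyset$. This special case is known, see \cite[Thm.~7.1]{T14} and \cite[Thm.~3.3]{Q}.

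The set $\cR(m)$ is compact. Tightness follows as in Step 4, with $g$ in place of $\Pi_ng$. For closedness, let $g\in L^1(m)$ and let $\Phi$ be bounded and continuous. Approximating $g$ by elementary functions shows that $Q\mapsto\E_Q[\Phi\int_s^tg(r,Z_r)dr]$ is continuous on the set of laws with marginals $(m_t)$. Hence the martingale property passes to limits.

Let $\cD_T$ be the set of smooth functions of $t$ and finitely many coordinates $z_i$. Inequalities between such functions are meant on $[0,T]\times E$. For $F\in\cD_T$, It\^o's formula shows that
\begin{equation}\label{timemart}
F(t,Z_t)-\int_0^t(\partial_s+A_s)F(s,Z_s)\,ds\quad\text{is a martingale under each }Q\in\cR(m).
\end{equation}

\begin{dfn}\label{defcap}
\begin{enumerate}
\item[(i)] The \emph{capacity} of a closed set $C\subseteq E$ is
$$\Capa(C)=\inf\{J(F):F\in\cD_T,\ F\ge\one_{[0,T]\times C}\},\qquad J(F)=m_0(F(0,\cdot))+\int\big((\partial_t+A_t)F\big)^+dm .$$
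\item[(ii)] A Borel function $\rho:[0,T]\times E\to[0,1]$ is a \emph{subsolution density}, if
$$\lambda_\rho(F):=m_0(F(0,\cdot))+\int\rho\,(\partial_t+A_t)F\,dm\ge0\quad\text{for all }0\le F\in\cD_T .$$
\end{enumerate}
\end{dfn}
Part (ii) is the weak form of $\partial_t(\rho m)\le A^*(\rho m)$ with initial value at most $m_0$. The functional $\lambda_\rho$ is positive and $\lambda_\rho(1)=1$. By the Stone-Weierstrass and Riesz theorems, it is a probability measure on $[0,T]\times E$. For $\rho=0$ it is $\delta_0\otimes m_0$, and for $\rho=1$ it is $\delta_T\otimes m_T$, by \eqref{timemart}.

\begin{lem}\label{stop}
Let $\rho_1\le\dots\le\rho_N$ be subsolution densities. Then there are a process $Z$ with law in $\cR(m)$ and random times $\tau_1\le\dots\le\tau_N$ in $[0,T]$ such that, for each $j$, $(\tau_j,Z_{\tau_j})$ has law $\lambda_{\rho_j}$ and
\begin{equation}\label{occ}
\E\int_0^{\tau_j}g(t,Z_t)\,dt=\int g\rho_j\,dm\quad\text{for all Borel }g\ge0 .
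\end{equation}
\end{lem}
\begin{proof}
We add a coordinate $\theta$ which counts how many of the times $\tau_j$ have passed. To keep it continuous, we let the process pause for one unit of time while $\theta$ moves from $j-1$ to $j$.

Put $\rho_0=0$, $\rho_{N+1}=1$, $\lambda_j=\lambda_{\rho_j}$ and $S=T+N$. Let $\tilde E=[0,T]\times[0,N]\times E$, with points $(t,\theta,z)$. Up to rescaling two coordinates, this is a closed subset of $[-1,1]^\N$. On $\tilde E$ consider the operator and the finite measure
\begin{align*}
\tilde A&=\one_{\theta\in\mathbb Z}\,(\partial_t+A_t)+\one_{\theta\notin\mathbb Z}\,\partial_\theta,\\
\tilde m&=\sum_{j=0}^N(\rho_{j+1}-\rho_j)\,m(dt,dz)\,\delta_j(d\theta)+\sum_{j=1}^N\lambda_j(dt,dz)\,\one_{(j-1,j)}(\theta)\,d\theta .
\end{align*}
The coefficients of $\tilde A$ are $\tilde m$-integrable. For a smooth cylinder function $F$ on $\tilde E$ and $F_j=F(\cdot,j,\cdot)$,
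$$\tilde m(\tilde AF)=\sum_{j=0}^N(\lambda_{j+1}-\lambda_j)(F_j)+\sum_{j=1}^N\lambda_j(F_j-F_{j-1})=\tilde m_S(F)-\tilde m_0(F),$$
where $\tilde m_0=\delta_0\otimes\delta_0\otimes m_0$ and $\tilde m_S=\delta_T\otimes\delta_N\otimes m_T$. Put $s=t+\theta$ and apply this to $\psi(s)F$ with smooth $\psi$:
\begin{equation}\label{weak}
\int\big(\psi'(s)F+\psi(s)\tilde AF\big)d\tilde m=\psi(S)\tilde m_S(F)-\psi(0)\tilde m_0(F).
\end{equation}
For $F=1$ we see that the image of $\tilde m$ under $s$ is Lebesgue measure on $[0,S]$. Disintegrate $\tilde m=\int_0^S\tilde m_sds$. By \eqref{weak},
$$\tilde m_s(F)=\tilde m_0(F)+\int_0^s\tilde m_r(\tilde AF)\,dr$$
for a.e.\ $s$ and for $s=S$. Using a countable, uniformly dense set of $F$ and the compactness of $\cP(\tilde E)$, we can modify $(\tilde m_s)$ on a null set of times so that it is weakly continuous and this identity holds for all $s$ and $F$.

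Theorem \ref{cube} yields a continuous solution $(\mathsf t_s,\theta_s,\tilde Z_s)_{s\le S}$ of the martingale problem for $\tilde A$ with marginals $\tilde m_s$. By \eqref{bracket}, the first two coordinates have no martingale part. Thus
$$\mathsf t_s=\int_0^s\one_{\theta_r\in\mathbb Z}\,dr,\qquad\theta_s=\int_0^s\one_{\theta_r\notin\mathbb Z}\,dr,\qquad\mathsf t_S=T,\qquad\theta_S=N .$$
On any interval where $\mathsf t$ is constant, the drift and the quadratic variation of every coordinate of $\tilde Z$ vanish, so $\tilde Z$ is constant there. Hence $\tilde Z_s=Z_{\mathsf t_s}$ for a continuous process $(Z_t)_{t\le T}$. For $f\in\cD$, the process $f(\tilde Z_s)-\int_0^{\mathsf t_s}A_uf(Z_u)du$ is a martingale. Optional sampling at the times $\inf\{s:\mathsf t_s\ge t\}$ shows that $Z$ solves the martingale problem for $A$.

The set $\{s:j-1<\theta_s<j\}$ is an interval of length one, on which $\mathsf t$ takes a constant value $\tau_j$. Put $\tau_{N+1}=T$. Then
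\begin{align*}
\E\,g(\tau_j,Z_{\tau_j})&=\int g\,\one_{j-1<\theta<j}\,d\tilde m=\lambda_j(g),&&1\le j\le N,\\
\E\int_0^{\tau_j}g(t,Z_t)\,dt&=\int g\,\one_{\theta\in\{0,\dots,j-1\}}\,d\tilde m=\int g\rho_j\,dm,&&1\le j\le N+1 .
\end{align*}
For $j=N+1$, the second line shows that $Z_t$ has law $m_t$ for a.e.\ $t$, and hence for all $t$ by continuity.
\end{proof}

\begin{theorem}\label{hit}
\begin{enumerate}
\item[(i)] For every closed $C\subseteq E$,
$$\max_{Q\in\cR(m)}Q\big(Z_t\in C\text{ for some }t\le T\big)=\Capa(C).$$
\item[(ii)] Let $E_0\subseteq E$ be a $G_\delta$-set. Some $Q\in\cR(m)$ is concentrated on $C_TE_0$ if and only if $m_T(E_0)=1$ and there are subsolution densities $\rho_1\le\rho_2\le\dots$ with $\rho_j\to1$ $m$-a.e., each vanishing outside $[0,T]\times K_j$ for a compact set $K_j\subseteq E_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $\tau$ be the minimum of $T$ and the hitting time of $C$. For $F\ge\one_{[0,T]\times C}$ and $Q\in\cR(m)$, \eqref{timemart} gives $Q(Z_\tau\in C)\le\E_QF(\tau,Z_\tau)\le J(F)$. This proves ``$\le$''.

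For bounded Borel functions $H$ on $[0,T]\times E$, define $p(H)=\inf\{J(F):H\le F\in\cD_T\}$. This functional is sublinear, and $\inf H\le p(H)\le\sup H$. By the Hahn-Banach theorem, there is a linear functional $\ell\le p$ with $\ell(\one_{[0,T]\times C})=\Capa(C)$. It is positive and $\ell(1)=1$. Its restriction to continuous functions is therefore a probability measure $\lambda$. As $C$ is closed,
$$\lambda([0,T]\times C)=\inf\{\ell(H):H\ge\one_{[0,T]\times C},\ H\text{ continuous}\}\ge\Capa(C).$$
For $F\in\cD_T$ we have $\lambda(F)\le J(F)$. Consequently,
$$(\partial_t+A_t)F\longmapsto\lambda(F)-m_0(F(0,\cdot))$$
is a well-defined linear functional on a subspace of $L^1(m)$, dominated by $g\mapsto\int g^+dm$. Extend it to $L^1(m)$, keeping this bound. The extension has the form $g\mapsto\int\rho g\,dm$ with $0\le\rho\le1$. Thus $\rho$ is a subsolution density and $\lambda_\rho=\lambda$. Lemma \ref{stop} with $N=1$ gives a lifting with $\PP(Z_{\tau_1}\in C)\ge\Capa(C)$.

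(ii) Let $Q\in\cR(m)$ be concentrated on $C_TE_0$. Clearly $m_T(E_0)=1$. The space $C_TE_0$ is Polish, so there are increasing compact sets $K_j\subseteq E_0$ with $Q(C_TK_j)\to1$. Let $\tau_j=T\wedge\inf\{t:Z_t\notin K_j\}$. The measures $g\mapsto\E_Q\int_0^{\tau_j}g(t,Z_t)dt$ increase to $m$ and are carried by $[0,T]\times K_j$. By \eqref{timemart}, their densities $\rho_j$ satisfy $\lambda_{\rho_j}(F)=\E_QF(\tau_j,Z_{\tau_j})\ge0$ for $F\ge0$. Suitable versions of them have all the required properties.

Conversely, let $Q_N$ be the lifting which Lemma \ref{stop} provides for $\rho_1,\dots,\rho_N$, and let $j\le N$. By \eqref{occ} and continuity, $Z_t\in K_j$ for all $t<\tau_j$. Moreover, $\E[T-\tau_j]=\int(1-\rho_j)dm=:\kappa_j$, and $\kappa_j\to0$. So for $T'<T$,
$$Q_N\big(Z_t\in K_j\text{ for all }t\le T'\big)\ge1-\kappa_j/(T-T').$$
This event is closed. Hence any limit point $Q\in\cR(m)$ of $(Q_N)$ satisfies the same bound for all $j$. It follows that $Q$-a.s.\ $Z_t\in E_0$ for all $t<T$. For $t=T$ this holds by assumption.
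\end{proof}

\section{Superposition Principle for stochastic nonlinear Fokker-Planck-Kolmogorov Equations}
Let $a$, $b$, $\sigma$ be Borel maps on $[0,T]\times\SP\times\R^d$, with values in the symmetric positive semidefinite $d\times d$-matrices, in $\R^d$, and in the bounded linear maps from $U$ to $\R^d$, respectively. Let $\mathcal O$ be the Borel set of all $(t,\mu)$ for which $(|a|+|b|+|\sigma|)(t,\mu,\cdot)$ is locally $\mu$-integrable. For $(t,\mu)\in\mathcal O$ and $\varphi\in C^2_c(\R^d)$ put
$$D_\varphi(t,\mu)=\mu(\cL_{t,\mu}\varphi),\qquad\Sigma_\varphi(t,\mu)=\mu\big(\sigma(t,\mu,\cdot)^*\nabla\varphi\big)\in U,$$
and let both be $0$ outside $\mathcal O$. The test functions on $\SP$ are $F(\mu)=f(\mu(\psi_1),\dots,\mu(\psi_n))$ with $\psi_i\in C^2_c(\R^d)$ and $f\in C^2(\R^n)$. On them,
$$\mathbf L_tF(\mu)=\sum_i\partial_if\;D_{\psi_i}(t,\mu)+\frac12\sum_{i,j}\partial^2_{ij}f\;\Sigma_{\psi_i}(t,\mu)\cdot\Sigma_{\psi_j}(t,\mu),$$
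where the derivatives of $f$ are evaluated at $(\mu(\psi_i))_{i\le n}$.

\begin{dfn}\label{defsol}
\begin{enumerate}
\item[(i)] A \emph{solution to} \eqref{SNL} consists of a Wiener process $W$ on $U$ and an adapted, vaguely continuous $\SP$-valued process $\mu$ on some filtered probability space, such that $(t,\mu_t)\in\mathcal O$ $dt\otimes\PP$-a.e., and such that for each $\varphi\in C^2_c(\R^d)$, almost surely, $\int_0^T(|D_\varphi|+|\Sigma_\varphi|^2)(t,\mu_t)dt<\infty$ and
\begin{equation}\label{spde}
\mu_t(\varphi)=\mu_0(\varphi)+\int_0^tD_\varphi(s,\mu_s)\,ds+\int_0^t\Sigma_\varphi(s,\mu_s)\cdot dW_s,\quad t\le T .
\end{equation}
\item[(ii)] A weakly continuous curve $(\Gamma_t)_{t\le T}\subseteq\cP(\SP)$ is a \emph{solution to} \eqref{SPF}, if $\Gamma:=\Gamma_t(d\mu)dt$ is concentrated on $\mathcal O$ and, for each test function $F$, we have $\mathbf LF\in L^1(\Gamma)$ and
$$\Gamma_t(F)=\Gamma_0(F)+\int_0^t\Gamma_s(\mathbf L_sF)\,ds,\quad t\le T.$$
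\item[(iii)] A \emph{superposition} for $\Gamma$ is the law on $C_T\SP$ of the process $\mu$ in a solution to \eqref{SNL} with $\Law(\mu_t)=\Gamma_t$ for all $t$.
\end{enumerate}
\end{dfn}
Taking $F=\mu(\varphi)$ and $F=\mu(\varphi)^2$ shows that the integrability in (ii) is equivalent to
\begin{equation}\label{minimal}
D_\varphi\in L^1(\Gamma)\quad\text{and}\quad\Sigma_\varphi\in L^2(\Gamma;U)\quad\text{for all }\varphi\in C^2_c(\R^d).
\end{equation}
In particular, absolute values are taken only after integration in $x$.

\subsection{Main Result: From \eqref{SPF} to \eqref{SNL}}
Via \eqref{embed}, a solution to \eqref{SPF} is a solution in the sense of Subsection \ref{sec:hit}, with
$$E=\SP,\qquad m=\Gamma,\qquad\beta_i=D_{\varphi_i},\qquad\alpha_{ij}=\Sigma_{\varphi_i}\cdot\Sigma_{\varphi_j},\qquad A=\mathbf L .$$
Capacities and subsolution densities refer to these data. By a \emph{Lyapunov function} we mean any $V\in C^2(\R^d)$ with $V\ge0$ and $V(x)\to\infty$ as $|x|\to\infty$.

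\begin{theorem}\label{main1}
Let $(\Gamma_t)_{t\le T}$ be any solution to \eqref{SPF}.
\begin{enumerate}
\item[(i)] There is a solution $(\mu,W)$ to \eqref{SNL} with $\Law(\mu_t)=\Gamma_t$ for all $t$. The set of all superpositions for $\Gamma$ is compact.
\item[(ii)] For $\varepsilon\in(0,1]$, let $C_\varepsilon=\{\mu\in\SP:\mu(\R^d)\le1-\varepsilon\}$. The maximum of $\eta(e_t\in C_\varepsilon\text{ for some }t)$ over all superpositions $\eta$ equals $\Capa(C_\varepsilon)$. In particular, all superpositions are concentrated on $C_T\cP$ if and only if $\Capa(C_\varepsilon)=0$ for all $\varepsilon$.
\item[(iii)] Some superposition is concentrated on $C_T\cP$ if and only if $\Gamma_T(\cP)=1$ and there are subsolution densities $\rho_j\uparrow1$ $\Gamma$-a.e., each vanishing outside $[0,T]\times K_j$ for a weakly compact set $K_j\subseteq\cP$.
\item[(iv)] All superpositions are concentrated on $C_T\cP$ if $\Gamma_0(\cP)=1$ and, for some Lyapunov function $V$,
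\begin{equation}\label{lyapG}
\int_0^T\!\!\int_\SP\mu\big((\cL_{t,\mu}V)^+\big)\,d\Gamma_t(\mu)\,dt<\infty .
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
We show that the superpositions are exactly the elements of $\cR(\Gamma)$. Then (i) follows from the beginning of Subsection \ref{sec:hit}, and (ii), (iii) follow from Theorem \ref{hit}.

By It\^o's formula and \eqref{minimal}, each superposition belongs to $\cR(\Gamma)$. Conversely, let $\eta\in\cR(\Gamma)$ and let $\mu$ be the canonical process. By \eqref{bracket}, the martingales
$$M_i(t)=\mu_t(\varphi_i)-\mu_0(\varphi_i)-\int_0^tD_{\varphi_i}(s,\mu_s)ds$$
satisfy $d\langle M_i,M_j\rangle=(\Sigma_{\varphi_i}\cdot\Sigma_{\varphi_j})(t,\mu_t)dt$. Adjoin an independent Wiener process on $U$. Lemma \ref{repr} then gives $W$ such that \eqref{spde} holds for all $\varphi_i$.

To reach general $\varphi$, consider the linear map
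$$C^2_R\ni\varphi\mapsto(D_\varphi,\Sigma_\varphi)\in L^1(\Gamma)\times L^2(\Gamma;U).$$
Convergence in $C^2_R$ implies pointwise convergence of $D_\varphi$ and $\Sigma_\varphi$. So the map has a closed graph and is continuous. Since $\Law(\mu_t)=\Gamma_t$, all terms of \eqref{spde} are continuous functions of $\varphi\in C^2_R$ with values in $L^1(\PP)$. By the choice of the $\varphi_i$, \eqref{spde} holds for every $\varphi\in C^2_c(\R^d)$.

For (iv), let $\chi_n=\big((1-V/n)^+\big)^3\in C^2_c(\R^d)$. The function $r\mapsto((1-r)^+)^3$ is convex, with derivative in $[-3,0]$ for $r\ge0$. Since $a\ge0$, we obtain
\begin{equation}\label{chi}
-\cL_{t,\mu}\chi_n\le\frac3n(\cL_{t,\mu}V)^+ .
\end{equation}
For any solution with marginals $\Gamma_t$, apply \eqref{lenglart} to $\xi^n_t=1-\mu_t(\chi_n)$, with
$$I^n_t=\frac3n\int_0^t\mu_s\big((\cL_{s,\mu_s}V)^+\big)ds.$$
We have $\xi^n_0+I^n_T\to0$ a.s., so $\sup_t\xi^n_t\to0$ in probability. As $0\le1-\mu_t(\R^d)\le\xi^n_t$, the claim follows.
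\end{proof}

\begin{rem}\label{remmain}
\begin{enumerate}
\item[(i)] For $V=\log(1+|x|^2)$ we have $\cL V\le2(\operatorname{tr}a+b\cdot x)/(1+|x|^2)$. So \eqref{global} implies \eqref{lyapG}. Integrability conditions on $\Gamma$ such as \eqref{global} pass to almost every path by Fubini's theorem. Hence Theorem \ref{main1} contains \cite[Thm.~3.7, Thm.~4.8]{R}. Note that \eqref{lyapG} does not involve $\sigma$.
\item[(ii)] Part (i) of the theorem uses only that $\SP$ is vaguely compact and metrizable. It holds with the same proof for signed measures of total variation at most one, if $\mathcal O$ is defined by means of $|\mu|$. Such an extension was suggested in \cite[Rem.~3.9]{R}.
\end{enumerate}
\end{rem}

\subsection{Main Result: From \eqref{SNL} to \eqref{DD}}
Inserting a solution into the coefficients turns \eqref{SNL} into a linear equation with random coefficients, and we state the result in this generality. In this subsection, $(\Omega,(\cG_t),\PP)$ and $W$ are given. The coefficients $a,b,\sigma$ are functions of $(t,\omega,x)$, measurable for the product of the progressive and the Borel $\sigma$-algebra. We write $\cL_t=a:\nabla^2+b\cdot\nabla$.

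\begin{theorem}\label{main2}
Let $\mu$ be an adapted, vaguely continuous $\SP$-valued process such that
\begin{gather}
\int_0^T\!\!\int_{|x|\le R}\big(|a|+|b|\big)\,d\mu_t\,dt<\infty\quad\text{a.s.\ for each }R,\label{local}\\
2a\ge\sigma\sigma^*\qquad\mu_t(dx)\,dt\,\PP(d\omega)\text{-a.e.},\label{parab2}\\
d\mu_t(\varphi)=\mu_t(\cL_t\varphi)\,dt+\mu_t(\sigma^*\nabla\varphi)\cdot dW_t\quad\text{for all }\varphi\in C^2_c(\R^d).\label{linspde}
\end{gather}
Put $\varsigma=(2a-\sigma\sigma^*)^{1/2}$. Then there is an extension with filtration $(\cF_t)$, carrying a continuous adapted $\hat\R^d$-valued process $X$ and an adapted $\R^d$-valued process $B$, such that the following hold.
\begin{enumerate}
\item[(i)] $B$ is a Wiener process for the filtration $(\cG_T\vee\cF_t)_{t\le T}$. In particular, it is independent of $\cG_T$.
\item[(ii)] $\Law(X_t|\cG_T)=\Law(X_t|\cG_t)=\mu_t+(1-\mu_t(\R^d))\delta_\infty$ a.s.\ for each $t$.
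\item[(iii)] For all $\varphi\in C^2_c(\R^d)$,
$$d\varphi(X_t)=\cL_t\varphi(X_t)\,dt+(\sigma^*\nabla\varphi)(t,X_t)\cdot dW_t+(\varsigma\nabla\varphi)(t,X_t)\cdot dB_t .$$
\end{enumerate}
Assume in addition that $\mu_0\in\cP$ and $\int_0^T\mu_t((\cL_tV)^+)dt<\infty$ a.s.\ for some Lyapunov function $V$, which is the case under \eqref{onesided}. Then almost surely $X_t\in\R^d$ for all $t$, and
$$dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t+\varsigma(t,X_t)\,dB_t .$$
\end{theorem}
\begin{proof}
Set all coefficients to $0$ on the null set where \eqref{parab2} fails. By (ii), this does not affect the assertions.

\medskip\noindent\textbf{Step 1: From \eqref{linspde} to \eqref{ES}.}
Take $E=\hat\R^d$, embedded by \eqref{embed}, and
$$\nu_t=\mu_t+(1-\mu_t(\R^d))\delta_\infty,\qquad\beta_i=\cL\varphi_i,\qquad\alpha_{ij}=2a\nabla\varphi_i\cdot\nabla\varphi_j,\qquad\gamma_i=\sigma^*\nabla\varphi_i .$$
The process $\nu$ is weakly continuous. Condition \eqref{parab} follows from \eqref{parab2}, and the integrability in Definition \ref{defE} follows from \eqref{local}. For $f\in\cD$, the function $\varphi=f(\varphi_1,\dots,\varphi_n)-f(0)$ lies in $C^2_c(\R^d)$. By the chain rule, $Af=\cL\varphi$ and $Gf=\sigma^*\nabla\varphi$. So $\nu$ solves \eqref{ES}. Let $X$ be the process $Z$ of Theorem \ref{cube}. It satisfies (ii).

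\medskip\noindent\textbf{Step 2: Construction of $B$.}
Put $N_i=M_i-\int\gamma_i(t,X_t)\cdot dW_t$. Theorem \ref{cube} (iii), applied to suitably stopped $W^k$, gives $d\langle M_i,W^k\rangle=\gamma_i^k(t,X_t)dt$. With \eqref{bracket} we find
$$d\langle N_i,N_j\rangle=(\varsigma\nabla\varphi_i\cdot\varsigma\nabla\varphi_j)(t,X_t)\,dt .$$
Theorem \ref{cube} (iii) also gives $\langle N_i,Y\rangle=0$ for every bounded $(\cG_t)$-martingale $Y$.

Let $N$ be $N_i$, stopped so as to be bounded. Let $\xi$ be bounded and $\cG_T$-measurable, and put $Y_t=\E[\xi|\cG_t]$. Both $Y$ and $YN$ are $(\cF_t)$-martingales. Hence, for $s<t$ and bounded $\cF_s$-measurable $\Phi$,
$$\bar\E[\xi\Phi(N_t-N_s)]=\bar\E[\Phi(Y_tN_t-Y_sN_s)]=0 .$$
So each $N_i$ is a local martingale for $(\cG_T\vee\cF_t)$. Adjoin an independent $d$-dimensional Wiener process, and apply Lemma \ref{repr} in the filtration $(\cG_T\vee\cF_t)$, with noise space $\R^d$. We obtain an $(\cF_t)$-adapted process $B$ which satisfies (i) and $N_i=\int(\varsigma\nabla\varphi_i)(t,X_t)\cdot dB_t$. This is (iii) for $\varphi=\varphi_i$.

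By (ii) and \eqref{local}, the variable $\int_0^T\one_{|X_t|\le R}(|a|+|b|)(t,X_t)dt$ has a.s.\ finite conditional expectation given $\cG_T$, so it is a.s.\ finite. Since $|\sigma|^2+|\varsigma|^2=2\operatorname{tr}a$, (iii) extends to all $\varphi$ by density.

\medskip\noindent\textbf{Step 3: Non-explosion.}
In the same way, the additional assumption gives $X_0\in\R^d$ and $\int_0^T(\cL_tV)^+(X_t)dt<\infty$ a.s., where the integrand is $0$ if $X_t=\infty$. By (iii), \eqref{chi} and \eqref{lenglart}, $\sup_t(1-\chi_n(X_t))\to0$ in probability. As $\chi_n(\infty)=0$, the process never visits $\infty$. The stochastic differential equation follows from (iii), applied to functions which agree with the coordinate functions on large balls.
\end{proof}

\begin{rem}
\begin{enumerate}
\item[(i)] Part (i) and the extension property imply that $\cF_t$ is conditionally independent of $\cG_T\vee\sigma(B)$ given $\cG_t\vee\sigma(B_s,s\le t)$. This is the compatibility condition of \cite{LSZ}. So Theorem \ref{main2} contains \cite[Thm.~1.3]{LSZ}, where $\E\int_0^T\mu_t(|a|^p+|b|^p)dt<\infty$ is assumed for some $p>1$.
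\item[(ii)] Condition \eqref{parab2} is necessary. Suppose $X$ satisfies (ii), and $\varphi(X)-\int\cL\varphi(X)dt$ is a local martingale whose covariation with $W$ is $\int(\sigma^*\nabla\varphi)(X)dt$, for each $\varphi$. Subtracting $\int(\sigma^*\nabla\varphi)(X)\cdot dW$ leaves a local martingale with quadratic variation $\int\big((2a-\sigma\sigma^*)\nabla\varphi\cdot\nabla\varphi\big)(X)dt$. This must be increasing, which gives \eqref{parab2}.
\item[(iii)] Condition \eqref{local} cannot be relaxed to the integrability in Definition \ref{defsol} (i). Let $d=2$, $a=0$, $\sigma=0$, $b(t,x)=t^{-1}(-x_2,x_1)$ for $t>0$, and let $\mu_t$ be uniform on the unit circle. Then $\mu_t(\cL_t\varphi)=0$ for all $\varphi$, but no integral curve on the circle has a limit as $t\downarrow0$.
\end{enumerate}
\end{rem}

\subsection{Consequences and applications}
We return to coefficients depending on $(t,\mu,x)$. By Theorem \ref{main1} (i), for a given initial law, existence for \eqref{SPF} implies existence for \eqref{SNL}, and uniqueness in law for \eqref{SNL} implies uniqueness for \eqref{SPF}. Combining the two main results gives the following.

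\begin{kor}\label{nested}
Let $(\Gamma_t)_{t\le T}$ solve \eqref{SPF}, and assume that $2a\ge\sigma\sigma^*$ and that $(t,\mu)\mapsto\mu\big(\one_{|x|\le R}(|a|+|b|)\big)$ is $\Gamma$-integrable for each $R$. If $\Gamma_0(\cP)=1$ and \eqref{lyapG} holds for some Lyapunov function, then \eqref{DD} has a weak solution in $\R^d$ such that $\Law(X_t|\cG_t)$ has law $\Gamma_t$ for all $t$.
\end{kor}
\begin{proof}
Take $(\mu,W)$ from Theorem \ref{main1}. By Fubini's theorem, it satisfies all assumptions of Theorem \ref{main2} for the coefficients $(a,b,\sigma)(t,\mu_t(\omega),x)$.
\end{proof}

For linear deterministic equations, we obtain the exact range of validity of the Ambrosio-Figalli-Trevisan superposition principle.

\begin{kor}\label{linear}
Let $a,b$ depend only on $(t,x)$. Let $(\mu_t)_{t\le T}\subseteq\cP$ be a weakly continuous solution to $\partial_t\mu_t=\cL_t^*\mu_t$ satisfying \eqref{local}. The following are equivalent.
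\begin{enumerate}
\item[(i)] The martingale problem for $(\cL,C^2_c(\R^d))$ has a solution on $C_T\R^d$ with marginals $\mu_t$.
\item[(ii)] There are compactly supported Borel functions $0\le\rho_1\le\rho_2\le\dots\le1$ on $[0,T]\times\R^d$, converging to $1$ $\mu_tdt$-a.e., such that for all $j$ and all $0\le F\in C_b^{1,2}([0,T]\times\R^d)$
$$\mu_0(F(0,\cdot))+\int_0^T\mu_t\big(\rho_j\,(\partial_t+\cL_t)F\big)\,dt\ge0 .$$
\end{enumerate}
\end{kor}
\begin{proof}
Take $E=\hat\R^d$ as in Step 1 of the proof of Theorem \ref{main2}. By \eqref{local} and density, $\cR(\mu)$ consists of the solutions on $C_T\hat\R^d$ to the martingale problem for $(\cL,C^2_c(\R^d))$ with marginals $\mu_t$. Elements of $\cD_T$ restrict to functions in $C^{1,2}_b$. So (ii) implies (i), by Theorem \ref{hit} (ii) with $E_0=\R^d$. Conversely, let $\rho_j$ be the density of the occupation measure up to the exit time $\tau_j\le T$ from $\{|x|\le j\}$. By It\^o's formula, the expression in (ii) equals $\E F(\tau_j,X_{\tau_j})\ge0$.
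\end{proof}

We close with two examples on Theorem \ref{main1}. In both, $a=0$, $\sigma=0$ and $b=b(x)$. We read $\delta_\infty$ as the zero measure.

\begin{ex}
It can happen that $\Gamma_t(\cP)=1$ for all $t$, while $\eta(C_T\cP)=0$ for every superposition $\eta$. Let $d=1$, and let $b>0$ be smooth with $T_0=\int_\R dx/b(x)\le T$. The solutions to $\dot x=b(x)$, continued through $\infty$, form a flow on the circle $\hat\R$ with period $T_0$ and invariant law $dx/(T_0b(x))$. Let $x_t$ be the stationary process of this flow and $\Gamma_t=\Law(\delta_{x_t})$. Then $\Gamma$ solves \eqref{SPF} and $\Gamma_t(\cP)=1$.

Any superposition is carried by paths in the closed set $\{\delta_x:x\in\hat\R\}$. Those which stay in $\cP$ would be real-valued solutions to $\dot x=b(x)$ on $[0,T]$, and there are none. Since $b$ may grow like $|x|^{1+\varepsilon}$, this also shows that the weight $1+|x|^2$ in \eqref{onesided} cannot be replaced by $1+|x|^{2+\varepsilon}$ for any $\varepsilon>0$.
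\end{ex}

\begin{ex}
The conditions in Theorem \ref{main1} (ii) and (iii) are different. Let $d=2$ and $T=1$. For $j\ge1$, let $S_j$ be the unit circle centred at $(2j,0)$. Let $b$ be the clockwise tangent field of length $2^{j+1}\pi$ on $S_j$, and $0$ off the circles and at their points of contact. Let $\Gamma_t=\Law(\delta_\xi)$ for all $t$, where $\xi$ is uniform on $S_j$ with probability $2^{-j}$.

One superposition lets the point rotate on its own circle, and it is concentrated on $C_T\cP$. A second one uses the periodic orbit which runs along all upper arcs to $\infty$ and returns along all lower arcs. This orbit has period $1$ and spends time $2^{-j}$ on $S_j$. Started at a uniformly distributed phase, it has the same marginals, and almost every path leaves $\cP$.
\end{ex}

\begin{rem}
Our criteria are necessary and sufficient for conservation of mass in \eqref{SNL}, and for non-explosion of the particle in the linear deterministic case. For non-explosion of the particle in the presence of common noise, we have proved only the sufficient condition of Theorem \ref{main2}. The time change in Lemma \ref{stop} depends on the individual particle, so it does not preserve a common noise.
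\end{rem}

\end{document}
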